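\documentclass[11pt,english]{article}

\usepackage[margin=1in]{geometry}
\usepackage{libertine}
\usepackage{amsmath,amsthm,mathtools,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\MMS}{\textsf{MMS}}
\newcommand{\PMMS}{\textsf{PMMS}}
\newcommand{\EFx}{\textsf{EFx}}
\newcommand{\basev}{\overline{v}}
\newcommand{\tilv}{\widetilde{v}}

\begin{document}

\title{\bfseries Maximin Shares under Restricted Additive Valuations:\\ Nonexistence and an Exact Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study exact maximin share ($\MMS$) allocations of indivisible goods under restricted additive valuations: each good has a base value, and every agent values it either at that amount or at zero. These are the instances with range parameter $\gamma=1$ in the framework of Barman, Kar, and Pathak, who asked whether they always admit $\MMS$ allocations. Existence was known for three agents and for laminar approval sets.

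First, we answer the question in the negative. For every $n\geq 13$, there is a restricted additive instance with $n$ agents, of only three types, that has no $\MMS$ allocation.

Second, we determine exactly which patterns of zero and nonzero values guarantee existence. There is a single obstruction, a $3\times 3$ configuration that we call a \emph{fork}. A pattern admits $\MMS$ allocations for all base values and all multiplicities of agents and goods if and only if it contains no fork. In the fork-free case, a polynomial-time algorithm combines the agents' own maximin partitions into an $\MMS$ allocation.

Finally, we show that the positive result tolerates one agent with an arbitrary additive valuation, though not two. It also yields $\gamma$-approximate $\MMS$ allocations for fork-free instances with any range parameter $\gamma\in(0,1]$.
\end{abstract}

\section{Introduction}

The maximin share, introduced by Budish \cite{Bud11}, is the most widely studied share-based benchmark for dividing indivisible goods. An agent's share is the value she can secure by splitting the goods into $n$ bundles, one per agent, and keeping the worst. An allocation is $\MMS$ if every agent receives at least her share. With identical valuations such an allocation exists by definition. Kurokawa, Procaccia, and Wang \cite{KPW18} showed that it can fail to exist under additive valuations. Their examples are tiny agent-specific perturbations of one common valuation, so even an arbitrarily small disagreement about the worth of the goods can rule out exact fairness.

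This suggests separating two ways in which agents can differ. They may disagree on \emph{how much} a good is worth, or only on \emph{whether} they can use it. Barman, Kar, and Pathak \cite{BKP23} measure the first kind of disagreement by a range parameter $\gamma\in(0,1]$, the smallest ratio between two nonzero values of the same good. At $\gamma=1$ only the second kind remains, and we obtain \emph{restricted additive} valuations. This is the natural model for goods that have market prices but are useful to only some of the recipients. It is also the model of the restricted Santa Claus problem \cite{BS06}. The examples of \cite{KPW18} show that no guarantee $\gamma\geq\gamma_0$ with $\gamma_0<1$ ensures an $\MMS$ allocation. The authors of \cite{BKP23} ask about the remaining case:

\begin{center}
\emph{Does every instance with restricted additive valuations admit an $\MMS$ allocation?}
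\end{center}

The known evidence pointed toward a positive answer. Botan, Ritossa, Suzuki, and Walsh \cite{BRSW23} studied the same class under the name \emph{cost utilities}. They proved existence for three agents, where general additive valuations already fail. They also proved it for any number of agents whose sets of positively valued goods are pairwise nested or disjoint, and left the general case open. For chores with restricted additive costs, $\MMS$ allocations always exist \cite{LWZ26}.

The perturbation method also meets a real obstacle here. An agent-specific change of value has to be carried by separate goods that some agents do not want. Such goods can be detached and reassigned, and whoever has no use for them leaves more for the others. \\

\noindent
{\bf Our Results and Techniques.}
We show that the answer is negative. For every $n\geq13$, we construct a restricted additive instance with $n$ agents and no $\MMS$ allocation (Theorem~\ref{theorem:nonexistence} in Section~\ref{section:nonexistence}). The instance has three types of agents and three kinds of goods. Its zero and nonzero values follow the pattern below, which we call a \emph{fork}.
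\begin{align}
\begin{array}{c|ccc}
 & g_0 & g_a & g_b\\ \hline
a & 1 & 1 & 0\\
b & 1 & 0 & 1\\
c & 1 & 1 & 1
\end{array}
\label{eq:fork}
\end{align}

The goods that everyone values form a cube that can be divided almost evenly in only three ways. This device is adapted from the multidimensional arrays of \cite{KPW18}. The new ingredient is the use of the other two kinds of goods. One kind is heavy and scarce, and the other is light and plentiful. Neither can substitute for the other where it is needed. Each of the three divisions of the cube certifies the share of one type of agent, and each fails for a different counting reason.

We then prove that the fork is the \emph{only} obstruction. Every fork-free restricted additive instance has an $\MMS$ allocation (Theorem~\ref{theorem:existence} in Section~\ref{section:existence}). In fact, an agent who shares goods with only $d$ others receives the larger share that she could secure by cutting $d+1$ bundles. Together, the two theorems give a complete characterization (Theorem~\ref{theorem:characterization}):

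\begin{center}
\emph{A pattern of zero and nonzero values guarantees $\MMS$ allocations\\ under restricted additive valuations if and only if it contains no fork.}
\end{center}

The laminar case of \cite{BRSW23} is fork-free. So are instances with two types of agents or two kinds of goods, and instances in which each good is valued by at most two types (Corollary~\ref{corollary:classes}).

Our algorithm never breaks a bundle of an agent's maximin partition inside a class of goods valued by the same agents. Each agent first reserves one of her bundles for each competitor. She reserves those bundles that are richest in the goods she shares with that competitor. One \emph{cutter} is then chosen for each class, and her reserved bundles cover the needs of the other agents. Fork-freeness makes these choices compatible across overlapping classes.

Finally, we show that the partition produced by the cutters survives the loss of any one of its parts. Hence one agent may have an arbitrary additive valuation and choose first (Theorem~\ref{theorem:extension} in Section~\ref{section:extension}). This follows the idea of division with a secretive agent \cite{ABR19}, and it strengthens the three-agent theorem of \cite{BRSW23}. Our counterexample shows that two such agents cannot be accommodated. The same theorem gives $\gamma$-$\MMS$ allocations for fork-free instances with range parameter $\gamma$. \\

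\noindent
{\bf Additional Related Work.}
For general additive valuations, Feige, Sapir, and Tauber \cite{FST21} gave a three-agent instance in which no allocation exceeds $39/40$ of every share. Ezra and Garbuz \cite{EG26} recently obtained stronger impossibility bounds. On the positive side, the $2/3$ guarantee of \cite{KPW18} has been improved repeatedly, most recently to $10/13$ \cite{HKSS25} and $7/9$ \cite{HZ25}.

Exact $\MMS$ allocations are known for binary valuations \cite{BL16}, for values in $\{0,1,2\}$ \cite{AMNS17}, for two item values \cite{Fei22}, and for weakly lexicographic valuations and extensions of them \cite{EPS22,Teh26}. These results constrain the numbers that appear as values. Our characterization leaves the base values arbitrary and constrains only who values what. Multigraph instances, in which each good is valued by at most two agents, are studied in \cite{CM26}.

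Restricted additive valuations have mostly been studied for envy-based criteria \cite{ARS22,BKP23}. In particular, \cite{BKP23} obtains a $5/6$ approximation of pairwise maximin shares ($\PMMS$) for this class. Exact $\PMMS$ allocations are now known not to exist for general additive valuations \cite{Azi26,Gol26}.

\section{Notation and Preliminaries}
\label{section:notation}

An instance $\langle[n],[m],\{v_i\}_i\rangle$ has $n\geq 2$ agents and $m$ indivisible goods. Each agent $i$ has a nonnegative additive valuation $v_i$. We write $P_i\coloneqq\{g\in[m]\mid v_i(g)>0\}$ for the goods that agent $i$ values, and $Q_g\coloneqq\{i\in[n]\mid v_i(g)>0\}$ for the agents who value good $g$. Let $d_i$ be the number of agents $k\neq i$ with $P_i\cap P_k\neq\emptyset$. For any function $f$ on goods, $f(X)$ denotes $\sum_{g\in X}f(g)$. \\

\noindent
{\bf Range Parameter.}
We take the \emph{base value} of a good to be $\basev(g)\coloneqq\max_i v_i(g)$. The \emph{range parameter} \cite{BKP23} is the largest $\gamma\in(0,1]$ such that
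\begin{align}
\gamma\,\basev(g)\leq v_i(g)\leq\basev(g)\qquad\text{for all } i\in[n] \text{ and } g\in P_i. \label{ineq:range}
\end{align}
The instance is \emph{restricted additive} if $\gamma=1$, that is, if $v_i(X)=\basev(X\cap P_i)$ for all $i$ and $X$. \\

\noindent
{\bf Allocations.}
An allocation is a partition $(A_1,\ldots,A_n)$ of $[m]$, where agent $i$ receives $A_i$. Parts of a partition may be empty. Pairwise disjoint bundles can always be extended to an allocation without lowering anyone's value. \\

\noindent
{\bf Fairness Notions.}
For an integer $k\geq1$, the $1$-out-of-$k$ maximin share of agent $i$ is
\[
\mu_i^{(k)}\coloneqq\max_{(X_1,\ldots,X_k)}\ \min_{r\in[k]}\ v_i(X_r),
\]
where the maximum ranges over partitions of $[m]$ into $k$ parts. This quantity does not increase with $k$.

\begin{definition}[$\alpha$-$\MMS$]
For $\alpha\in(0,1]$, an allocation is $\alpha$-$\MMS$ if $v_i(A_i)\geq\alpha\,\mu_i^{(n)}$ for every agent $i$. For $\alpha=1$, we call it an $\MMS$ allocation.
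\end{definition}

\noindent
{\bf Patterns and Forks.}
A \emph{pattern} is a $0/1$ matrix. An instance \emph{conforms} to a pattern if its agents can be labeled by rows, and its goods by columns, so that $v_i(g)>0$ exactly when the corresponding entry is $1$. A label may be used any number of times, including none. Agents with the same set $P_i$ have the same \emph{type}, and goods with the same set $Q_g$ are of the same \emph{kind}.

\begin{definition}[Fork]
A \emph{fork} in an instance consists of agents $a,b,c$ and goods $g_0,g_a,g_b$ such that
\begin{itemize}
\item all three agents value $g_0$;
\item agents $a$ and $c$ value $g_a$, and agent $b$ does not;
\item agents $b$ and $c$ value $g_b$, and agent $a$ does not.
\end{itemize}
A fork in a pattern is a submatrix equal to (\ref{eq:fork}), up to reordering rows and columns. An instance or pattern without a fork is \emph{fork-free}.
\end{definition}

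\section{Nonexistence of $\MMS$ Allocations}
\label{section:nonexistence}

This section constructs a restricted additive instance with no $\MMS$ allocation. Fix $n\geq13$ throughout. Section~\ref{section:cube} builds the goods that all agents value. Section~\ref{section:instance} completes the instance and analyzes it.

\subsection{A Cube with Three Balanced Partitions}
\label{section:cube}

Let $D\coloneqq[n]^3$. For a \emph{direction} $\ell\in\{1,2,3\}$ and $r\in[n]$, define the \emph{slice} $D_{\ell,r}\coloneqq\{y\in D\mid y_\ell=r\}$. The $n$ slices of one direction partition $D$. Any two slices of different directions intersect.

\begin{lemma}
\label{lemma:cube}
There are positive integers $\beta(y)$, for $y\in D$, and a positive integer $T$ such that a set $Y\subseteq D$ satisfies $\beta(Y)=T$ if and only if $Y$ is a slice.
\end{lemma}
\begin{proof}
Let $V$ be the rational vector space of functions $z:D\to\mathbb{Q}$ that sum to zero on every slice. For each $Y\subseteq D$, consider the affine function $F_Y(z)\coloneqq|Y|-n^2+z(Y)$ on $V$. It is identically zero when $Y$ is a slice.

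Conversely, suppose that $F_Y$ is identically zero. Taking $z=0$ gives $|Y|=n^2$. The indicator $\mathbf{1}_Y$ is then orthogonal to $V$, so it lies in the span of the indicators of the slices. That is,
\[
\mathbf{1}_Y(y)=f_1(y_1)+f_2(y_2)+f_3(y_3)
\]
for some functions $f_1,f_2,f_3$. If two of them were nonconstant, the right-hand side would take at least three values. Hence $Y$ is a union of slices of one direction. Since $|Y|=n^2$, it is a single slice.

It follows that the product of $F_Y$ over all non-slices $Y$ is a nonzero polynomial on $V$. Such a polynomial cannot vanish at all rational points near the origin. So we can choose $z\in V$ with $|z(y)|<1$ for all $y$ and $F_Y(z)\neq0$ for every non-slice $Y$. Let $\Delta$ be a positive common denominator of the values of $z$. Set $\beta(y)\coloneqq\Delta(1+z(y))$ and $T\coloneqq\Delta n^2$. Then $\beta(Y)-T=\Delta F_Y(z)$ for every $Y$, which proves the lemma.
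\end{proof}

We next assign an \emph{offset} to each slice. Let $h\coloneqq9n$, and define three vectors of length $n$:
\begin{align*}
o_1&\coloneqq(\,1-h,\ 1-h,\ 1-h,\ \underbrace{1,\ldots,1}_{n-4},\ 26n+1\,),\\
o_2&\coloneqq(\,0,\ldots,0\,),\\
o_3&\coloneqq(\,-h,\ -h,\ -h,\ \underbrace{26,\ldots,26}_{n-4},\ n+104\,).
\end{align*}
Each vector sums to zero. Therefore, the function
\[
e(y)\coloneqq o_1(y_1)\cdot\mathbf{1}[y_2=y_3=1]+o_3(y_3)\cdot\mathbf{1}[y_1=y_2=1]
\]
satisfies $e(D_{\ell,r})=o_\ell(r)$ for every slice. In directions $1$ and $3$, we call the first three slices \emph{deep}.

\subsection{The Instance}
\label{section:instance}

Let $\Lambda\coloneqq1+\sum_{y\in D}|e(y)|+3h+6n$. The instance has three kinds of goods:
\begin{itemize}
\item one \emph{cube good} for each $y\in D$, with base value $\basev(y)\coloneqq\Lambda\beta(y)+e(y)>0$;
\item three \emph{heavy goods}, each with base value $h=9n$;
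\item $3n$ \emph{light goods}, each with base value $2$.
\end{itemize}
Thus every slice has base value
\begin{align}
\basev(D_{\ell,r})=\Lambda T+o_\ell(r). \label{eq:slice}
\end{align}
Table~\ref{table:agents} lists the three types of agents. The instance is restricted additive and conforms to the pattern (\ref{eq:fork}).

\begin{table}[h]
\centering
\begin{tabular}{c|c|ccc|c}
Type & Number of agents & Cube goods & Heavy goods & Light goods & Target\\ \hline
$a$ & $2$ & valued & valued & zero & $1$\\
$b$ & $n-4$ & valued & zero & valued & $6$\\
$c$ & $2$ & valued & valued & valued & $26$
\end{tabular}
\caption{The agents of the counterexample.}
\label{table:agents}
\end{table}

Define the \emph{surplus} of a bundle $X$ for agent $i$ to be $v_i(X)-\Lambda T$. The next lemma shows that, in an $\MMS$ allocation, every agent's surplus must reach her target.

\begin{lemma}
\label{lemma:shares}
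For every agent $i$, the quantity $\mu_i^{(n)}-\Lambda T$ is at least the target of her type.
\end{lemma}
\begin{proof}
For each type, we use (\ref{eq:slice}) to exhibit $n$ disjoint bundles that reach the target.

For type $a$, take the slices of direction $1$ and add one heavy good to each deep slice. Every surplus is at least $1$.

For type $b$, take the slices of direction $2$ and add three light goods to each. Every surplus is $6$.

For type $c$, take the slices of direction $3$. Add one heavy good and $13$ light goods to each deep slice, which is possible because $3n\geq39$. Every surplus is at least $26$.
\end{proof}

\begin{lemma}
\label{lemma:parallel}
Suppose that every agent has nonnegative surplus in an allocation $(A_1,\ldots,A_n)$. Then the sets $A_i\cap D$ are the $n$ slices of one direction.
\end{lemma}
\begin{proof}
If $\beta(A_i\cap D)\leq T-1$, then
\[
v_i(A_i)\leq\Lambda(T-1)+\sum_{y\in D}|e(y)|+3h+6n<\Lambda T.
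\]
Hence $\beta(A_i\cap D)\geq T$ for every $i$. Since $\beta(D)=nT$, equality holds for every $i$. By Lemma~\ref{lemma:cube}, each $A_i\cap D$ is a slice. These slices are pairwise disjoint, so they have the same direction.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}
\label{theorem:nonexistence}
For every $n\geq13$, there is a restricted additive instance with $n$ agents that conforms to the pattern (\ref{eq:fork}) and has no $\MMS$ allocation.
\end{theorem}
\begin{proof}
Suppose that the instance above has an $\MMS$ allocation. By Lemma~\ref{lemma:shares}, every agent's surplus reaches her target. By Lemma~\ref{lemma:parallel}, the agents hold the slices of one direction $\ell$. An agent's surplus is therefore the offset of her slice plus her value for the heavy and light goods she holds.

A deep slice has offset at most $1-9n$, and all light goods together are worth $6n$. So the holder of a deep slice needs a heavy good that she values. There are three deep slices and three heavy goods, which gives the following fact.
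\begin{itemize}
\item[($*$)] If $\ell\in\{1,3\}$, then each deep slice is held by an agent of type $a$ or $c$ with exactly one heavy good, and no other agent has a heavy good.
\end{itemize}
We now rule out each direction. \\

\noindent
\emph{Case I: $\ell=1$.} Consider an agent who does not hold the last slice $D_{1,n}$. By ($*$), her slice and heavy goods together give her surplus exactly $1$. If she has type $b$, she needs at least $3$ light goods to reach $6$. If she has type $c$, she needs at least $13$ to reach $26$. Only one agent holds the last slice, so the number of light goods needed is at least
\[
3(n-4)+2\cdot13-13=3n+1.
\]
Only $3n$ are available. \\

\noindent
\emph{Case II: $\ell=2$.} All offsets are zero. Four agents have type $a$ or $c$, so one of them has no heavy good. She cannot have type $a$, since her surplus would then be $0$. Hence she has type $c$ and needs $13$ light goods. Every agent of type $b$ needs $3$. Again at least $3(n-4)+13=3n+1$ light goods are needed. \\

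\noindent
\emph{Case III: $\ell=3$.} Only two agents have type $c$. By ($*$), some agent of type $a$ holds a deep slice and exactly one heavy good. She does not value light goods, so her surplus is $-h+h=0$, which is below her target. \\

Each case is contradictory, so no $\MMS$ allocation exists.
\end{proof}

\section{Finding $\MMS$ Allocations in Fork-Free Instances}
\label{section:existence}

This section proves that fork-free restricted additive instances admit $\MMS$ allocations. All instances in the section are of this form.

The idea is easiest to see with two types, having $n_1$ and $n_2$ agents. Each type takes its maximin partition and sorts the parts by the base value of the goods common to both types. Type $t$ plans to use its $n_t$ lowest parts. We compare the common value of the highest part that each type plans to use, and let the type with the larger number cut the common goods. Each unused piece of this cut is at least as valuable as any common piece the other type planned to use. The other type can therefore substitute these pieces and keep its own remaining goods.

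Section~\ref{section:blocks} develops the structure needed to run this comparison for many overlapping groups at once. Section~\ref{section:algorithm} presents the algorithm.

\subsection{Blocks of Agents}
\label{section:blocks}

\begin{definition}[Blocks]
A \emph{block} is a singleton $\{i\}$, or a nonempty intersection of one or more of the sets $Q_g$. The \emph{children} of a block $S$ with $|S|\geq2$ are the inclusion-maximal blocks properly contained in $S$. We call $S$ a \emph{parent} of each of its children.
\end{definition}

Any nonempty intersection of two blocks is a block. A block may have several parents. For a block $S$, write
\[
G_S\coloneqq\{g\in[m]\mid Q_g=S\}\qquad\text{and}\qquad W_S\coloneqq\{g\in[m]\mid Q_g\supseteq S\}.
\]
The sets $G_S$ are pairwise disjoint, and $W_{\{i\}}=P_i$. The following lemma is the only place where fork-freeness is used directly.

\begin{lemma}
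\label{lemma:laminar}
Two blocks contained in a common block are disjoint or nested.
\end{lemma}
\begin{proof}
Suppose that blocks $B,B'\subseteq S$ are neither disjoint nor nested. Choose $c\in B\cap B'$, $a\in B\setminus B'$, and $b\in B'\setminus B$. None of $S,B,B'$ is a singleton, so each is an intersection of sets $Q_g$. Hence there is a good $g_0$ with $S\subseteq Q_{g_0}$. Since $b\notin B$, there is a good $g_a$ with $B\subseteq Q_{g_a}$ and $b\notin Q_{g_a}$. Likewise, there is a good $g_b$ with $B'\subseteq Q_{g_b}$ and $a\notin Q_{g_b}$. These agents and goods form a fork, a contradiction.
\end{proof}

Lemma~\ref{lemma:laminar} has two immediate consequences. First, the children of a non-singleton block $S$ partition $S$. For $i\in S$, we write $S^i$ for the child that contains $i$. Second, for blocks $C\subseteq S$, the blocks between $C$ and $S$ form a chain in which each block is a child of the next.

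The next lemma shows that an agent meets each of her competitors in only one of the sets $S\setminus S^i$.

\begin{lemma}
\label{lemma:count}
For every agent $i$, we have $\sum_S\left(|S|-|S^i|\right)\leq d_i$, where the sum ranges over the non-singleton blocks $S$ containing $i$.
\end{lemma}
\begin{proof}
Each such block lies in some $Q_g$, so all of its members share a good with $i$. It suffices to show that the sets $S\setminus S^i$ are pairwise disjoint.

Suppose that an agent $k$ lies in both $S\setminus S^i$ and $B\setminus B^i$. Then $S\cap B$ is a block containing $i$ and $k$. If it were properly contained in $S$, it would lie in a child of $S$, forcing $k\in S^i$. Hence $S\subseteq B$. By symmetry, $S=B$.
\end{proof}

\begin{lemma}
\label{lemma:decomposition}
For every block $C$, the set $W_C$ is the disjoint union of $G_C$ and the sets $W_S$, where $S$ ranges over the parents of $C$.
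\end{lemma}
\begin{proof}
All of these sets lie in $W_C$, and $G_C$ is disjoint from the others. Consider a good $g\in W_C\setminus G_C$. Then $Q_g$ is a block that properly contains $C$, and the blocks between $C$ and $Q_g$ form a chain. The parents $S$ of $C$ with $g\in W_S$ are precisely the parents that belong to this chain. There is exactly one, namely the block that follows $C$.
\end{proof}

\subsection{Reserving Parts and Choosing Cutters}
\label{section:algorithm}

Suppose that every agent $i$ supplies a partition $(X_{i,1},\ldots,X_{i,k_i})$ of the goods. For a block $S\ni i$ and an index $r\in[k_i]$, define
\[
x_i(S,r)\coloneqq\basev(X_{i,r}\cap W_S).
\]
This is the value of those goods in her $r$th part that all of $S$ values. In particular, $x_i(\{i\},r)=v_i(X_{i,r})$.

\begin{definition}[Reservation]
\label{defn:reservation}
A \emph{reservation} of agent $i$ consists of pairwise disjoint index sets $K_i(S)\subseteq[k_i]$, one for each block $S\ni i$. Their sizes are $|K_i(\{i\})|=1$ and $|K_i(S)|=|S|-|S^i|$ for $|S|\geq2$. We write $R_i(S)$ for the union of the sets $K_i(B)$ over all blocks $B$ with $i\in B\subseteq S$.

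Given a \emph{threshold} $\lambda_i(S)$ for each non-singleton block $S\ni i$, the reservation is \emph{separated} by these thresholds if, for every such $S$,
\begin{align}
x_i(S,r)\leq\lambda_i(S)\leq x_i(S,r')\qquad\text{for all } r\in R_i(S^i)\text{ and } r'\in K_i(S). \label{ineq:separated}
\end{align}
\end{definition}

For $|S|\geq2$, the set $R_i(S)$ is the disjoint union of $R_i(S^i)$ and $K_i(S)$. By induction, $|R_i(S)|=|S|$.

\begin{lemma}
\label{lemma:greedy}
If $k_i\geq d_i+1$, then agent $i$ has a reservation that is separated by some thresholds.
\end{lemma}
\begin{proof}
Process the non-singleton blocks containing $i$ in nonincreasing order of size. For block $S$, let $K_i(S)$ consist of the $|S|-|S^i|$ unreserved indices with the largest values of $x_i(S,\cdot)$. Finally, put one unreserved index into $K_i(\{i\})$. By Lemma~\ref{lemma:count}, there are enough indices. Set
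\begin{align}
\lambda_i(S)\coloneqq\max_{r\in R_i(S^i)}x_i(S,r). \label{eq:threshold}
\end{align}
Every block inside $S^i$ is smaller than $S$. So all indices in $R_i(S^i)$ were still unreserved when $K_i(S)$ was chosen, and (\ref{ineq:separated}) follows.
\end{proof}

Algorithm~\ref{alg:cut} turns separated reservations into disjoint bundles. For each block $S$, it selects a \emph{cutter} $j(S)\in S$, whose partition is used to divide $G_S$. It also selects a map $\rho_S$ that assigns one of the cutter's indices to each member of $S$. Ties are broken by a fixed order on the blocks. Consequently, the cutters depend only on the thresholds, and not on the reservations. We will use this fact in Section~\ref{section:extension}.

\begin{algorithm}[t]
\textbf{Input:} A fork-free restricted additive instance and, for each agent $i$, a partition $(X_{i,r})_r$ and a reservation $K_i$ separated by thresholds $\lambda_i$. \\
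\textbf{Output:} Pairwise disjoint bundles $A_i$.
\begin{algorithmic}[1]
\STATE For each agent $i$, set $j(\{i\})\coloneqq i$ and let $\rho_{\{i\}}(i)$ be the index in $K_i(\{i\})$.
\FOR{each non-singleton block $S$, in nondecreasing order of size}
\STATE Select a child $C^*$ of $S$ that maximizes $\lambda_{j(C)}(S)$ over all children $C$. Set $j(S)\coloneqq j(C^*)$. \label{line:cutter}
\STATE Let $\rho_S$ agree with $\rho_{C^*}$ on $C^*$ and map $S\setminus C^*$ bijectively onto $K_{j(S)}(S)$. \label{line:rho}
\ENDFOR
\RETURN $A_i\coloneqq\bigcup_{S\ni i}\left(X_{j(S),\,\rho_S(i)}\cap G_S\right)$ for each agent $i$. \label{line:bundles}
\end{algorithmic}
\caption{\textsc{ReserveAndCut}}
\label{alg:cut}
\end{algorithm}

\begin{lemma}
\label{lemma:substitution}
For every block $S$, the map $\rho_S$ is a bijection from $S$ onto $R_{j(S)}(S)$. Moreover, for every child $C$ of $S$ and every $i\in C$,
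\begin{align}
x_{j(S)}\big(S,\rho_S(i)\big)\ \geq\ x_{j(C)}\big(S,\rho_C(i)\big). \label{ineq:substitution}
\end{align}
\end{lemma}
\begin{proof}
We induct on $|S|$. For singletons, the claim holds by construction.

Let $|S|\geq2$ and write $j=j(S)$. Since $j=j(C^*)\in C^*$, we have $C^*=S^j$. Hence $|K_j(S)|=|S\setminus C^*|$, and Line~\ref{line:rho} is well defined. By induction, $\rho_{C^*}$ is a bijection onto $R_j(C^*)$. Therefore $\rho_S$ is a bijection onto $R_j(C^*)\cup K_j(S)=R_j(S)$.

For $C=C^*$, the two sides of (\ref{ineq:substitution}) are equal. Now let $C\neq C^*$ and write $j'=j(C)$, so that $C=S^{j'}$. For $i\in C$, we have $\rho_S(i)\in K_j(S)$ and $\rho_C(i)\in R_{j'}(C)$. Therefore,
\begin{align*}
x_j\big(S,\rho_S(i)\big)&\geq\lambda_j(S) \tag{by (\ref{ineq:separated}) for agent $j$}\\
&\geq\lambda_{j'}(S) \tag{by Line~\ref{line:cutter}}\\
&\geq x_{j'}\big(S,\rho_C(i)\big). \tag{by (\ref{ineq:separated}) for agent $j'$}
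\end{align*}
This completes the induction.
\end{proof}

\begin{lemma}
\label{lemma:value}
The bundles returned by Algorithm~\ref{alg:cut} are pairwise disjoint. For every agent $i$, they satisfy $A_i\subseteq P_i$ and $v_i(A_i)\geq\min_r v_i(X_{i,r})$.
\end{lemma}
\begin{proof}
The sets $G_S$ are pairwise disjoint. Within $G_S$, different agents receive different parts of the same partition, because $\rho_S$ is injective. So the bundles are disjoint. Agent $i$ receives goods from $G_S$ only when $i\in S$, so $A_i\subseteq P_i$.

Fix an agent $i$. We claim that every block $C\ni i$ satisfies
\begin{align}
\basev(A_i\cap W_C)\geq x_{j(C)}\big(C,\rho_C(i)\big). \label{ineq:invariant}
\end{align}
We prove this from larger blocks to smaller ones. Write $X\coloneqq X_{j(C),\,\rho_C(i)}$. In the sums below, $S$ ranges over the parents of $C$, and the sums are empty if $C$ has none. We have
\begin{align*}
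\basev(A_i\cap W_C)&=\basev(X\cap G_C)+\sum_S\basev(A_i\cap W_S) \tag{Lemma~\ref{lemma:decomposition} and Line~\ref{line:bundles}}\\
&\geq\basev(X\cap G_C)+\sum_S x_{j(S)}\big(S,\rho_S(i)\big) \tag{induction hypothesis}\\
&\geq\basev(X\cap G_C)+\sum_S\basev(X\cap W_S) \tag{by (\ref{ineq:substitution})}\\
&=\basev(X\cap W_C). \tag{Lemma~\ref{lemma:decomposition}}
\end{align*}
This proves (\ref{ineq:invariant}). For $C=\{i\}$, it states that $v_i(A_i)\geq v_i(X_{i,r})$ with $r=\rho_{\{i\}}(i)$.
\end{proof}

These lemmas yield the main result of this section.

\begin{theorem}
\label{theorem:existence}
Every fork-free restricted additive instance has a Pareto optimal allocation in which
\[
v_i(A_i)\geq\mu_i^{(d_i+1)}\geq\mu_i^{(n)}\qquad\text{for every agent } i.
\]
Given partitions that attain the shares $\mu_i^{(d_i+1)}$, such an allocation can be computed in polynomial time.
\end{theorem}
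\begin{proof}
Let each agent $i$ supply a partition that attains $\mu_i^{(d_i+1)}$. Obtain separated reservations from Lemma~\ref{lemma:greedy} and run Algorithm~\ref{alg:cut}. Lemma~\ref{lemma:value} gives the first inequality. The second holds because $d_i+1\leq n$.

Give each remaining good to an agent whose value for it is largest. Every good now contributes its full base value. The allocation therefore maximizes the sum of values and is Pareto optimal.

For the running time, it suffices to list the blocks efficiently. Let $S$ be a non-singleton block, and let $i,k$ lie in different children of $S$. The intersection of all sets $Q_g$ that contain both $i$ and $k$ is a block inside $S$. It lies in no child, so it equals $S$. Hence there are at most $n+\binom{n}{2}$ blocks, and they can be found by examining all pairs of agents. The remaining steps clearly take polynomial time.
\end{proof}

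Theorems~\ref{theorem:nonexistence} and~\ref{theorem:existence} match each other exactly.

\begin{theorem}
\label{theorem:characterization}
Let $H$ be a pattern. Every restricted additive instance that conforms to $H$ has an $\MMS$ allocation if and only if $H$ is fork-free.
\end{theorem}
\begin{proof}
If $H$ contains a fork, then the instance of Theorem~\ref{theorem:nonexistence} conforms to $H$.

Conversely, the three rows of (\ref{eq:fork}) are distinct, and so are its three columns. A fork in a conforming instance must therefore use three different row labels and three different column labels, which gives a fork in $H$. So if $H$ is fork-free, then every conforming instance is fork-free, and Theorem~\ref{theorem:existence} applies.
\end{proof}

\begin{corollary}
\label{corollary:classes}
A restricted additive instance has an $\MMS$ allocation under any one of the following conditions.
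\begin{enumerate}[(i)]
\item There are at most two types of agents, or at most two kinds of goods.
\item The sets $P_i$ are pairwise nested or disjoint (the case of \cite{BRSW23}), or the sets $Q_g$ are.
\item Every good is valued by agents of at most two types.
\item Any two agents of different types value at most one kind of goods in common.
\end{enumerate}
\end{corollary}
\begin{proof}
A fork violates each condition. It involves three types and three kinds. The sets $P_a,P_b$ intersect without being nested, and so do $Q_{g_a},Q_{g_b}$. The good $g_0$ is valued by three types. Finally, agents $a$ and $c$ share two kinds of goods.
\end{proof}

\section{One Arbitrary Agent and General Range Parameters}
\label{section:extension}

This section extends the existence result in two directions. One agent may have any additive valuation, and the other agents may have any range parameter. The key step is to choose thresholds that remain usable after any single index is forbidden. The next lemma again concerns a fork-free restricted additive instance with given partitions.

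\begin{lemma}
\label{lemma:robust}
If $k_i\geq d_i+2$, then we can efficiently compute thresholds $\lambda_i$ with the following property. For every index $r^*$, agent $i$ has an efficiently computable reservation that avoids $r^*$ and is separated by $\lambda_i$.
\end{lemma}
\begin{proof}
Run the procedure of Lemma~\ref{lemma:greedy}, but put \emph{two} indices into $K_i(\{i\})$. Define the sets $R_i(S)$ as before and the thresholds by (\ref{eq:threshold}). Inequality (\ref{ineq:separated}) still holds. In the rest of the proof, $K_i$ and $R_i$ denote these original sets.

Fix $r^*$. If it lies in none of the sets $K_i(S)$, delete either index from $K_i(\{i\})$. Otherwise, start with $r=r^*$ and the block $S$ for which $r\in K_i(S)$. While $S\neq\{i\}$, do the following:
\begin{enumerate}[(1)]
\item Choose $r'\in R_i(S^i)$ with $x_i(S,r')=\lambda_i(S)$.
\item Replace $r$ by $r'$ in the set reserved for $S$.
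\item Continue with $r=r'$ and the block $B\subseteq S^i$ for which $r'\in K_i(B)$.
\end{enumerate}
The blocks strictly shrink, so we reach $\{i\}$. There we delete $r$.

The resulting sets $K'_i(S)$ are pairwise disjoint, avoid $r^*$, and have the sizes required by Definition~\ref{defn:reservation}. It remains to check (\ref{ineq:separated}). For $|S|\geq 2$, every index in $K'_i(S)$ either lies in $K_i(S)$ or attains $\lambda_i(S)$. This gives the second inequality. Any index added to the set of a block $B$ comes from $R_i(B^i)\subseteq R_i(B)$. Hence $R'_i(C)\subseteq R_i(C)$ for every block $C\ni i$, which gives the first inequality.
\end{proof}

\begin{theorem}
\label{theorem:extension}
Consider an additive instance and an agent $z$. Suppose that the instance formed by the other $n-1$ agents is fork-free and has range parameter $\gamma$. Then there is an allocation with
\[
v_z(A_z)\geq\frac{v_z([m])}{n}\geq\mu_z^{(n)}\qquad\text{and}\qquad v_i(A_i)\geq\gamma\,\mu_i^{(n)}\quad\text{for all } i\neq z.
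\]
For every fixed $\varepsilon>0$, such an allocation, with $\gamma$ replaced by $(1-\varepsilon)\gamma$, can be computed in polynomial time.
\end{theorem}
\begin{proof}
Throughout the proof, base values, blocks, and the numbers $d_i$ refer to the instance without $z$. As in \cite{BKP23}, we pass to the restricted additive valuations $\tilv_i(X)\coloneqq\basev(X\cap P_i)$. By (\ref{ineq:range}),
\begin{align}
\gamma\,\tilv_i(X)\leq v_i(X)\leq\tilv_i(X)\qquad\text{for all } X\subseteq[m] \text{ and } i\neq z. \label{ineq:sandwich}
\end{align}

Let each agent $i\neq z$ supply a partition $(X_{i,1},\ldots,X_{i,n})$ that attains $\mu_i^{(n)}$ under $v_i$. Since $d_i\leq n-2$, Lemma~\ref{lemma:robust} provides thresholds for every such agent. These thresholds determine the cutters $j(S)$ of Algorithm~\ref{alg:cut}. For $r\in[n]$, set
\[
Y_r\coloneqq\bigcup_S\left(X_{j(S),\,r}\cap G_S\right),
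\]
and add to $Y_1$ all goods that no agent other than $z$ values. Then $(Y_1,\ldots,Y_n)$ is a partition of $[m]$. Give agent $z$ her favorite part $Y_{r^*}$. It is worth at least $v_z([m])/n\geq\mu_z^{(n)}$ to her.

By Lemma~\ref{lemma:robust}, every other agent has a reservation that avoids $r^*$ and is separated by the same thresholds. Run Algorithm~\ref{alg:cut} on the valuations $\tilv_i$ with these reservations. The cutters are unchanged. By Lemma~\ref{lemma:substitution}, no map $\rho_S$ takes the value $r^*$, so the returned bundles are disjoint from $Y_{r^*}$. Lemma~\ref{lemma:value} and (\ref{ineq:sandwich}) now give
\[
v_i(A_i)\geq\gamma\,\tilv_i(A_i)\geq\gamma\min_r\tilv_i(X_{i,r})\geq\gamma\min_r v_i(X_{i,r})=\gamma\,\mu_i^{(n)}.
\]
Any remaining goods can be assigned arbitrarily.

For the computational claim, we use Woeginger's approximation scheme \cite{Woe97}. For fixed $\varepsilon$, it finds in polynomial time an $n$-partition whose least valuable part is worth at least $(1-\varepsilon)\mu_i^{(n)}$. We supply these partitions in place of the optimal ones.
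\end{proof}

In particular, every fork-free instance with range parameter $\gamma$ has a $\gamma$-$\MMS$ allocation. Also, an instance with two agents never contains a fork. Hence three additive agents admit an $\MMS$ allocation whenever two of them agree on the values of the goods that both value positively.

\begin{remark}
Theorem~\ref{theorem:extension} fails with two exceptional agents, even for $\gamma=1$. Removing the two agents of type $a$ from the instance of Theorem~\ref{theorem:nonexistence} leaves only two types, and hence no fork. The loss of $\varepsilon$ in the computational claim is also necessary unless $\mathrm{P}=\mathrm{NP}$, since finding an $\MMS$ allocation for two identical agents solves \textsc{Partition}.
\end{remark}

\section{Conclusion and Future Work}

Agreement on the value of every good does not guarantee exact maximin shares when agents differ in which goods they can use. This settles the $\MMS$ question of \cite{BKP23}, and shows that no value of the range parameter ensures existence. Under restricted additive valuations, the guarantee is governed entirely by one forbidden $3\times3$ pattern.

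Several questions remain. Restricted additive instances have $\MMS$ allocations for $n\leq3$ and may lack them for $n\geq13$; we do not know the smallest number of agents at which existence fails. Our counterexample misses the shares by only a minute fraction, so the best approximation factor for this class is also undetermined. Finally, this paper does not resolve the other specific question of \cite{BKP23}, the existence of exact $\EFx$ allocations for $\gamma\geq1/2$, nor the existence of exact $\PMMS$ allocations for $\gamma=1$.

\end{document}
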